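\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Rub}{\mathbf{Rub}}
\newcommand{\GMS}{\mathcal{GMS}}
\newcommand{\DR}{\mathsf{DR}}
\newcommand{\logDR}{\mathsf{logDR}}
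\newcommand{\rib}{\mathsf{rib}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\cvol}{\overline{\operatorname{vol}}}
\newcommand{\cVol}{\overline{\operatorname{Vol}}}
\newcommand{\normord}[1]{{:}\,#1\,{:}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Star}{Star}
\DeclareMathOperator{\aj}{aj}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Completed volumes and a Pfaffian identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of M\"oller and Prado that, for every odd
stratum of quadratic differentials, the completed volume of
Duryev--Goujard--Yakovlev is the top power of the tautological class on the
double ramification cycle.
\par
We compute the generating series of the two sides separately and obtain the same
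Pfaffian, whose entries are made from one ratio of Gamma functions. The argument
is uniform in the number of singularities. It uses neither the components of the
double ramification locus, nor degenerations of ribbon graphs, nor the
Masur--Veech volumes themselves.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:intro}

Let $\cQ(\mu)$ be the stratum of quadratic differentials in genus~$g$ whose
singularities have orders $\mu=(m_1,\dots,m_n)$, with all $m_i\geq -1$ odd. Its
Masur--Veech volume can be approached from two directions. One can count
square-tiled surfaces by cutting them into cylinders and ribbon graphs, as
in~\cite{DGZZ} for the principal strata. One can also integrate the top power of
a tautological class over a compactification of the projectivized
stratum~\cite{CMS}. In both approaches the quantity that is easiest to reach is a
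\emph{completed} volume, which includes contributions from degenerate objects.

\medskip
\paragraph{\textbf{The two completed volumes}}
Duryev, Goujard and Yakovlev~\cite{DGY} replace the number of integer metrics on
ribbon graphs by Kontsevich's polynomials, also on the walls where the two
differ. Suitably normalized, the result is the \emph{ribbon graph completed
volume} $\cvol(\mu)$. M\"oller and Prado~\cite{MPa} replace the compactified
stratum by the logarithmic double ramification (DR) cycle and obtain the
\emph{DR-completed volume} $\cvol^{\DR}(\mu)$. Both definitions are recalled in
Section~\ref{sec:background}. The purpose of this paper is a new proof of the
main result of~\cite{MPa}.

\begin{theorem}[M\"oller--Prado]\label{thm:main}
Let $m_1,\dots,m_n\geq -1$ be odd integers with sum $4g-4$, where $g\geq 0$ and
$n\geq 1$. Then
\[
\cvol^{\DR}(\mu)=\cvol(\mu).
\]
\end{theorem}

The proof in~\cite{MPa} compares each side with the true volume and matches the
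correction terms. On the DR-side this takes a classification of the components
of the DR-locus and a computation of their excess classes. On the ribbon graph
side it takes the main theorem of~\cite{DGY}, and a further count of degenerate
ribbon graphs for $n=2$. The two sides are then linked by the volume formulas
of~\cite{Sau18,CMS}. None of these steps is used here.

\medskip
\paragraph{\textbf{A common closed formula}}
Put $a_i=m_i+2$ and form the series
\[
F^{\rib}=\sum_{n\geq 1}\frac1{n!}\sum_{\mu\ \mathrm{odd}}
\cvol(\mu)\,p_{a_1}\cdots p_{a_n},
\qquad
F^{\DR}=\sum_{n\geq 1}\frac1{n!}\sum_{\mu}
\cvol^{\DR}(\mu)\,p_{a_1}\cdots p_{a_n}
\]
in variables $p_1,p_2,\dots$. The inner sums run over signatures of length~$n$
and any genus with all $m_i\geq-1$. In $F^{\DR}$ even orders are allowed. Let
$R(w)\in\bQ[[w^{-2}]]$ be the asymptotic expansion, as $w\to+\infty$, of
\begin{equation}\label{eq:R}
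\frac w2\cdot
\frac{\Gamma\bigl(\frac{w^2+1}4\bigr)}{\Gamma\bigl(\frac{w^2+3}4\bigr)}
\;\sim\;1-\frac1{4w^4}+\frac{21}{32w^8}-\frac{671}{128w^{12}}+\cdots,
\end{equation}
and define
\begin{equation}\label{eq:K}
K(w_1,w_2)=
\frac{\bigl(w_2R(w_1)-w_1R(w_2)\bigr)^2}{R(w_1)\,R(w_2)\,(w_2^2-w_1^2)}.
\end{equation}

\begin{theorem}\label{thm:pf}
There are constants $h_j\in\bQ$ such that each of the two series
\[
F=F^{\DR}-\sum_{j\geq1}h_jp_{2j}\qquad\text{and}\qquad F=F^{\rib}
\]
has the following property. For every even~$M$, after the substitution
$p_a=w_1^{-a}+\dots+w_M^{-a}$,
\begin{equation}\label{eq:pf}
e^{2F}\prod_{i<j}\frac{w_j-w_i}{w_j+w_i}
=\Pf\bigl(K(w_i,w_j)\bigr)_{1\leq i,j\leq M}.
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}, given Theorem~\ref{thm:pf}]
The first $M$ power sums in $M$ variables are algebraically independent, and $M$
is arbitrarily large. Hence~\eqref{eq:pf} determines~$F$, so
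$F^{\DR}=F^{\rib}+\sum h_jp_{2j}$. Now compare the coefficients of the monomials
in $p_1,p_3,p_5,\dots$.
\end{proof}

\medskip
\paragraph{\textbf{The DR-side}}
In Section~\ref{sec:recursion} we exchange the tautological class for a
$\psi$-class. This gives a recursion over star graphs. We derive it on the smooth
ambient space, before intersecting with the zero section of the Jacobian, and
this is why no excess intersection occurs. In Section~\ref{sec:det} the formula
of Costantini--Sauvaget--Schmitt~\cite{CSS} for powers of one $\psi$-class turns
the recursion into a shift operator. The Gamma function solves the resulting
equations, so $\exp(F^{\DR})$ is a determinant. By an identity of
Okada~\cite{Okada} its square is a Pfaffian.

\medskip
\paragraph{\textbf{The ribbon graph side}}
In Section~\ref{sec:ribbon} we write $\exp(2F^{\rib})$ as the result of two
Gaussian averages. The first produces the ribbon graphs and the second glues in
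the cylinders. The first was computed by Di~Francesco--Itzykson--Zuber~\cite{DIZ},
and the second follows from Euler's product for the sine. The outcome is a
Pfaffian whose entries are evaluated by a Beta integral.

\medskip
\paragraph{\textbf{Relation to earlier work}}
The closest work besides~\cite{MPa} is its sequel~\cite{MPb}. There M\"oller and
Prado prove that the DR-completed volumes form a tau-function of the KdV
hierarchy and express it as a determinant, using wall-crossing for Chiodo classes
and spin Hurwitz numbers. For the comparison with ribbon graphs they refer
to~\cite{MPa}. Our Proposition~\ref{prop:det} should be regarded as a form of
their result, with a different and much shorter proof.
\par
The idea of computing volumes recursively from top powers of a $\psi$-class is
due to Sauvaget~\cite{Sau18,Sau20}, and Lemma~\ref{le:split} is a relative of the
splitting formula in~\cite{CSS}. Working over the Jacobian to avoid virtual
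classes follows~\cite{BHPSS}. The link between untwisted DR-integrals and the
infinite wedge appears in~\cite{OP,BSSZ}, and we solve the linear equations by
the method of Kac--Schwarz~\cite{KS}. For the principal strata, the gluing of
cylinders was expressed by a kernel of zeta values in~\cite{ABC}. The Pfaffian
(BKP) structure of Kontsevich's model with arbitrary odd potential was found by
Borot--Wulkenhaar~\cite{BW}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The DR-cycle and the completed volumes}\label{sec:background}

We work over~$\bC$ and with rational Chow groups. A \emph{log type} is a tuple
$A=(a_1,\dots,a_n)\in\bZ^n$ with $n\geq1$ such that
\[
a_1+\dots+a_n=2N,\qquad N=2g-2+n>0,
\]
for some integer $g\geq0$, which is then determined by~$A$. We put $d=N-1$. The
signature~$\mu$ has log type $a_i=m_i+2$.

\subsection{Rubber curves and the DR-completed volume}\label{sec:rub}

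The stack $\bP\Rub$ of Marcus--Wise~\cite{MW} parametrizes stable log curves
$(\pi\colon X\to B,z_1,\dots,z_n)$ with a piecewise linear function~$\beta$ on the
dual graph whose values order the vertices into levels. We take~$\beta$ constant
along the legs, and normalize it so that $\beta(v)\geq0$ is the depth of~$v$ below
the top level. The absolute value of the slope along an edge~$e$ is the
\emph{enhancement}~$\kappa_e$. The function~$\beta$ defines an invertible ideal
sheaf $\cO(-\beta)$ on the universal curve.

Let $\cL_A=\omega_{\log}^{\otimes2}(-\sum a_iz_i)$, and let
$\Rub_A\subset\bP\Rub$ be the open substack where $\cL_A(-\beta)$ has degree zero
on every component of the fibers. Let $\cJ\to\Mbar_{g,n}$ be the semi-abelian
scheme of line bundles of multidegree zero, with zero section~$\sigma$. The bundle
$\cL_A(-\beta)$ defines the Abel--Jacobi map $\aj\colon\Rub_A\to\cJ$.

A \emph{two-level graph} for~$A$ is a stable graph~$\Gamma$ with a decomposition
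$V(\Gamma)=V^\top\sqcup V^\bot$ into non-empty sets, such that every edge joins
$V^\top$ to $V^\bot$ and carries an enhancement $\kappa_e>0$. For a vertex~$v$ let
$A_v$ consist of the $a_i$ at its legs and, for each adjacent edge, of $\kappa_e$
if $v\in V^\top$ and $-\kappa_e$ if $v\in V^\bot$. We require that $A_v$ is a log
type of genus~$g_v$. We write $N_v$ and $d_v$ for its invariants and put
$\ell_\Gamma=\lcm(\kappa_e)$. Note that $\sum_vN_v=N$.

We use the following basic properties, see~\cite[Sections~4 and~5]{MW},
\cite[Section~3]{BHPSS} and \cite[Sections~2 and~4]{Tale}.
\begin{itemize}
\item[(R1)] The stack $\Rub_A$ is a smooth Deligne--Mumford stack containing
$\cM_{g,n}$ as the complement of a normal crossing divisor. The map $\aj$ is
proper.
\item[(R2)] The local branches of the boundary correspond to the horizontal edges
and the level passages. Let $t_j$ be an equation of the branch for the $j$-th
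passage, and $\ell_j$ the lcm of the enhancements crossing it. Along a component
on level~$-i$, away from the nodes, $\cO(-\beta)$ is generated by
$t_1^{\ell_1}\cdots t_i^{\ell_i}$.
\item[(R3)] The branches for level passages make up divisors~$D_\Gamma$, one for
each two-level graph. Near the open stratum of $D_\Gamma=\{t=0\}$ the map to
$\Mbar_{g,n}$ is a weighted blowup. That is, the nodes have equations
$x_ey_e=c_et^{\ell_\Gamma/\kappa_e}$, and the additional coordinates are the
tuple $(c_e)\in(\bC^*)^{E(\Gamma)}$ modulo rescaling of~$t$. If $x_e$ is the
coordinate on the upper branch, then $x_e^{\kappa_e}$ generates $\cO(-\beta)$ at
the node.
\end{itemize}

The \emph{DR-locus} is the proper stack $\GMS_A=\aj^{-1}(\sigma)$. It supports the
\emph{log DR-cycle}
\[
\logDR_A=\sigma^![\Rub_A]\in\mathrm{CH}_d(\GMS_A).
\]
On $\Rub_A$ we set $\cF=z_1^*\cL_A(-\beta)$ and $\eta=c_1(\cF^\vee)$. Over $\GMS_A$
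we have $\cL_A(-\beta)\cong\pi^*\cF$. There $\cF$ is the tautological line spanned
by the top level differential, and it does not depend on the choice of the
marking. The \emph{DR-completed volume} is\footnote{Our $\eta$ is the class
$c_1(\cO(1))$, as in~\cite{Tale}. It is written $\zeta$ in the definition of the
volumes in~\cite{MPa}, and $-\eta$ in~\cite{MPb}.}
\[
\cvol^{\DR}(\mu)=\sv(A):=\int_{\logDR_A}\eta^d .
\]

We also need the integrals $\Psi(A)=\int_{\logDR_A}\psi_1^d$. The push-forward of
$\logDR_A$ to $\Mbar_{g,n}$ is the twisted DR-cycle given by Pixton's
formula~\cite{BHPSS}, so these are computed by the case $k=2$ of
\cite[Theorem~1.1]{CSS}.

\begin{theorem}[Costantini--Sauvaget--Schmitt]\label{thm:CSS}
Let $\cS(u)=\frac{\sinh(u/2)}{u/2}$. For every log type~$A$,
\[
\Psi(A)=[u^{2g}]\,\exp\Bigl(\frac{a_1u\,\cS'(2u)}{\cS(2u)}\Bigr)
\frac{\prod_{i>1}\cS(a_iu)}{\cS(u)\,\cS(2u)^{N+1}}.
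\]
\end{theorem}

\subsection{The ribbon graph completed volume}\label{sec:ribdef}

Let $A$ be any non-empty tuple of positive odd integers and let $c\geq1$. We write
$P^A_c(b_1,\dots,b_c)$ for \emph{one half} of the labeled Kontsevich polynomial
of~\cite[Section~2.1]{DGY} with valencies~$A$ and $c$~faces. (The genus is
determined by $A$ and~$c$.) This is a symmetric polynomial in the~$b_i^2$,
homogeneous of degree $\frac12\sum a_i-c$ in the~$b_i$. It is characterized by
Kontsevich's identity~\cite[Section~3]{Kon}
\begin{equation}\label{eq:Kont}
\int_{\bR_{>0}^c}P^A_c(b)\,e^{-\sum\lambda_ib_i}\,db
=\sum_G\frac1{|\Aut(G)|}\prod_{e\in E(G)}\frac1{\lambda_{e'}+\lambda_{e''}}.
\end{equation}
Here $G$ runs over the connected ribbon graphs with labeled vertices of
valencies~$A$ and $c$~labeled faces, and $e',e''$ are the faces on the two sides
of~$e$. If there is no such graph, then $P^A_c=0$.

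Now let $\mu$ be as in Theorem~\ref{thm:main}, with log type~$A$. A \emph{cylinder
graph} is a connected graph~$\Delta$ with at least one edge, loops and multiple
edges being allowed, together with a distribution of the labels $1,\dots,n$ over
its vertices in which every vertex receives a label. Let $A_v$ be the
corresponding subtuple of~$A$, let $c_v$ be the valency of~$v$, and let $b_v$ list
the edge variables $b_e$ of the half-edges at~$v$. Put
\begin{equation}\label{eq:Sigma}
\Sigma(A)=\sum_\Delta\frac1{|\Aut(\Delta)|}\,
\cZ\Bigl(\prod_{e\in E(\Delta)}b_e\prod_{v\in V(\Delta)}P^{A_v}_{c_v}(b_v)\Bigr),
\end{equation}
where $\cZ$ is the linear map $\prod b_e^{k_e}\mapsto\prod k_e!\,\zeta(k_e+1)$. The
completed volume $\cVol(\mu)$ of~\cite[Section~2]{DGY} and its normalization
$\cvol(\mu)$ in~\cite[Section~6]{MPa} are defined by\footnote{In~\cite{DGY} the
zeros are not labeled on~$\Delta$, and a multinomial factor accounts for their
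labelings. We have also absorbed their factor $2^{-|V(\Delta)|}$ into the
polynomials~$P$, and moved the factor $1/N!$ out of~$\cZ$.}
\[
\cVol(\mu)=\frac{2^{N+2}}{(N-1)!}\,\Sigma(A)
=\frac{2^{2g+1}(\pi\mathrm i)^N}{(N-1)!}\,\cvol(\mu).
\]
In other words,
\begin{equation}\label{eq:volrib}
2\,\cvol(\mu)=2^n(\pi\mathrm i)^{-N}\,\Sigma(A).
\end{equation}

\subsection{Two Pfaffian identities}

Let $M$ be even. Given entries $X_{ij}$ for $1\leq i<j\leq M$, we write
$\Pf(X_{ij})$ for the Pfaffian of the skew-symmetric matrix with these entries
above the diagonal. Okada's identity (\cite{Okada}, see also
\cite[Theorem~1.1]{IOTZ}) states that
\begin{equation}\label{eq:Okada}
\Pf\Bigl(\frac{(c_j-c_i)^2}{y_j-y_i}\Bigr)\prod_{i<j}(y_j-y_i)
=\det\bigl(1,\,c_i,\,y_i,\,c_iy_i,\,\dots,\,y_i^{M/2-1},\,c_iy_i^{M/2-1}\bigr)^2,
\end{equation}
where the $i$-th row of the $M\times M$ matrix is displayed. The case $y_i=c_i^2$
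is equivalent to Schur's identity
\begin{equation}\label{eq:Schur}
\Pf\Bigl(\frac{c_i-c_j}{c_i+c_j}\Bigr)=\prod_{i<j}\frac{c_i-c_j}{c_i+c_j}.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A recursion over star graphs}\label{sec:recursion}

This section contains all the geometry of the proof. A \emph{star graph} is a
two-level graph with a single bottom vertex~$\bot$, which carries the first leg.
Let $\Star(A)$ consist of the star graphs for~$A$ and the trivial graph, whose
only vertex we regard as~$\bot$.

\begin{prop}\label{prop:rec}
For every log type~$A$,
\[
\sv(A)=\sum_{\Gamma\in\Star(A)}\frac{\prod_e\kappa_e}{|\Aut(\Gamma)|}\,
(-a_1)^{d_\bot}\,\Psi(A_\bot)\prod_{v\in V^\top}\sv(A_v).
\]
\end{prop}

It is a consequence of the following evaluation on boundary divisors.

\begin{lemma}\label{le:split}
Let $\Gamma$ be a two-level graph with the first leg on the bottom level, and let
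$i,j\geq0$ with $i+j=d-1$. If $\Gamma$ is a star graph and $j=d_\bot$, then
\[
\ell_\Gamma\int_{\logDR_A}D_\Gamma\cdot\eta^i\psi_1^j
=\frac{\prod_e\kappa_e}{|\Aut(\Gamma)|}\,\Psi(A_\bot)\prod_{v\in V^\top}\sv(A_v).
\]
In all other cases the integral is zero.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:rec}]
We have $c_1(z_1^*\cL_A)=a_1\psi_1$. By~(R2), $z_1^*\cO(-\beta)$ is the ideal of
$\sum\ell_\Gamma D_\Gamma$, where the sum is over the two-level graphs with the
first leg on the bottom level. Hence $\eta+a_1\psi_1=\sum\ell_\Gamma D_\Gamma$, and
\[
\eta^d=(-a_1\psi_1)^d+
\sum_\Gamma\ell_\Gamma D_\Gamma\sum_{i+j=d-1}\eta^i(-a_1\psi_1)^j.
\]
Integrate over $\logDR_A$ and apply Lemma~\ref{le:split}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:split}]
Let $\widetilde D\to D_\Gamma$ be the cover of degree $|\Aut(\Gamma)|$ on which the
nodes crossing the level passage are identified with the edges of~$\Gamma$.
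Normalizing these nodes gives families of curves~$X_v$ and a map
$\widetilde D\to\Mbar_\Gamma=\prod_v\Mbar_{g_v,n_v}$. We compare $\widetilde D$ with
a projective bundle.

\medskip
\paragraph{\textbf{The projective bundle}}
Let $\cJ_\Gamma$ be the pullback of $\cJ$ to $\Mbar_\Gamma$. Restriction of line
bundles to the~$X_v$ makes $\cJ_\Gamma$ a torsor over the product $\prod\cJ_v$ of
their Jacobians, under the torus $H^1(\Gamma,\bC^*)$. Hence
\[
Y=\cJ_\Gamma\times_{\prod\cJ_v}\prod_v\Rub_{A_v}
\]
is smooth and irreducible. Let $\cN$ be the universal line bundle of~$\cJ_\Gamma$,
trivialized along~$z_1$. By construction there are line bundles $\cG_v$ on~$Y$
with
\begin{equation}\label{eq:Gv}
\cL_{A_v}(-\beta_v)\cong\cN|_{X_v}\otimes\pi^*\cG_v .
\end{equation}
Let $\bP_\Gamma\to Y$ be the bundle of lines in $\bigoplus_{v\in V^\top}\cG_v$.

\medskip
\paragraph{\textbf{The comparison map}}
On $\widetilde D$ write $\beta|_{X_v}=\beta_v+\delta_v$, where $\delta_v\geq0$ is the
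depth of the highest component of~$X_v$. Then $(X_v,\beta_v)$ is a rubber curve.
The depth~$\delta_v$ defines a line bundle $\cO(\delta_v)$ on~$\widetilde D$, with a
section that is non-zero exactly where $\delta_v=0$. The slopes of~$\beta$ at the
normalized nodes contribute the entries $\pm\kappa_e$ of~$A_v$, so
\[
\cL_A(-\beta)|_{X_v}\cong\cL_{A_v}(-\beta_v)\otimes\pi^*\cO(-\delta_v).
\]
Thus the $(X_v,\beta_v)$ and $\cN=\cL_A(-\beta)\otimes\pi^*\cF^\vee$ define a map
$\widetilde D\to Y$, under which $\cG_v$ pulls back to $\cF\otimes\cO(\delta_v)$. At
every point of $\widetilde D$ some $v\in V^\top$ has $\delta_v=0$. The sections of
the $\cO(\delta_v)$ therefore embed $\cF$ as a subbundle of
$\bigoplus_{v\in V^\top}\cG_v$. We obtain a morphism over~$\cJ_\Gamma$
\[
\phi\colon\widetilde D\to\bP_\Gamma\qquad\text{with}\qquad
\phi^*c_1(\cO(1))=\eta .
\]
It is proper, since by~(R1) $\widetilde D$ is proper over~$\cJ_\Gamma$ and
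$\bP_\Gamma$ is separated over~$\cJ_\Gamma$.

\medskip
\paragraph{\textbf{Its degree}}
Fix smooth curves~$X_v$. In the fiber of $\bP_\Gamma$ over this point
of~$\Mbar_\Gamma$, consider the dense open set where no homogeneous coordinate
vanishes. It parametrizes isomorphism classes of line bundles~$\cN$ that restrict
to $\cL_{A_v}$ on every~$X_v$, with a chosen isomorphism for each $v\in V^\top$.
Equivalently, it parametrizes gluings of the $\cL_{A_v}$ at the nodes, modulo
rescaling on each bottom component. So it is a torsor under
$(\bC^*)^{E(\Gamma)}/(\bC^*)^{V^\bot}$, a torus of dimension
$|E(\Gamma)|-|V^\bot|$.

By~(R3) the fiber of $\widetilde D$ is $(\bC^*)^{E(\Gamma)}/\bC^*$, where $\bC^*$ acts
with the weights $\ell_\Gamma/\kappa_e$. The relation
$x_e^{\kappa_e}=c_e^{\kappa_e}\,t^{\ell_\Gamma}y_e^{-\kappa_e}$ shows that the gluing
of $\cL_A(-\beta)$ at the node~$e$ is $c_e^{\kappa_e}$ times a fixed one. On the
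fibers $\phi$ is thus the map
\[
(\bC^*)^{E(\Gamma)}/\bC^*\longrightarrow(\bC^*)^{E(\Gamma)}/(\bC^*)^{V^\bot},
\qquad(c_e)\longmapsto(c_e^{\kappa_e}).
\]
If $|V^\bot|>1$, the target has smaller dimension. If $|V^\bot|=1$, this is an
isogeny. Its kernel is the group of tuples with $c_e^{\kappa_e}=1$ modulo the
$\ell_\Gamma$-th roots of unity, which act freely because the weights have gcd
one. Therefore
\begin{equation}\label{eq:push}
\ell_\Gamma\,\phi_*[\widetilde D]=
\begin{cases}
\prod_e\kappa_e\cdot[\bP_\Gamma]&\text{if $\Gamma$ is a star graph,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\medskip
\paragraph{\textbf{Intersecting with the zero section}}
The Gysin map $\sigma^!$ commutes with proper push-forward, flat pullback and
Chern classes~\cite[Chapter~6]{Fulton}. In particular
$D_\Gamma\cdot\logDR_A=\sigma^![D_\Gamma]$. On stacks over $\cJ_\Gamma$ it agrees with
the Gysin map of the zero section of~$\cJ_\Gamma$, since both sections have
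codimension~$g$. The composition of the latter section with the smooth map
$\cJ_\Gamma\to\prod\cJ_v$ is the product of the zero sections. So
\cite[Proposition~6.5]{Fulton} gives
\[
\sigma^![Y]=\prod_v\logDR_{A_v}\qquad\text{on}\qquad\prod_v\GMS_{A_v}.
\]
On this locus $\cN$ is trivial, so by~\eqref{eq:Gv} each $\cG_v$ is the
tautological bundle of the factor~$v$, with first Chern class~$-\eta_v$.

By~\eqref{eq:push} the left hand side in the lemma vanishes unless $\Gamma$ is a
star graph. For a star graph with $s$ top vertices, the Segre class formula for
$\bP_\Gamma\to Y$ shows that it equals
\[
\frac{\prod_e\kappa_e}{|\Aut(\Gamma)|}\int_{\prod_v\logDR_{A_v}}\psi_1^j\cdot
\Bigl[\prod_{v\in V^\top}\frac1{1-\eta_v}\Bigr]_{i-s+1},
\]
where the subscript selects a degree. The only class coming from the bottom factor
is~$\psi_1^j$, so the integral vanishes unless $j=d_\bot$. In that case
$\sum N_v=N$ gives $i-s+1=\sum_{v\in V^\top}d_v$, and the integral is
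$\Psi(A_\bot)\prod_{v\in V^\top}\sv(A_v)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The DR-completed volumes as a determinant}\label{sec:det}

We now solve the recursion. Set
\[
\rho(w)=w^{(w^2-1)/2}e^{-w^2/4},\qquad
\gamma(y)=\frac{2^{y/2}}{2\sqrt\pi}\,\Gamma\Bigl(\frac{y+1}4\Bigr).
\]
For $j\geq0$ let $\Phi_j(w)$ be the asymptotic expansion of
$\gamma(w^2+2j)/\rho(w)$ as $w\to+\infty$. Stirling's series, the functional
equation $\gamma(y+4)=(y+1)\gamma(y)$ and~\eqref{eq:R} give
\begin{equation}\label{eq:Phi}
\Phi_j\in w^j\bigl(1+w^{-2}\bQ[[w^{-2}]]\bigr),\qquad
\Phi_{j+2}=(w^2+2j+1)\Phi_j,\qquad R=\frac{w\Phi_0}{\Phi_1}.
\end{equation}

\begin{prop}\label{prop:det}
After the substitution $p_a=w_1^{-a}+\dots+w_M^{-a}$,
\[
\exp(F^{\DR})=
\frac{\det\bigl(\Phi_{j-1}(w_i)\bigr)_{1\leq i,j\leq M}}{\prod_{i<j}(w_j-w_i)}.
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:pf} for $F^{\DR}$, given
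Proposition~\ref{prop:det}]
By~\eqref{eq:Phi}, column operations replace $\Phi_{2k}$ and $\Phi_{2k+1}$ by
$w^{2k}\Phi_0$ and $w^{2k}\Phi_1$. The determinant is therefore
$\prod_i\Phi_0(w_i)$ times the determinant in~\eqref{eq:Okada}, with $y_i=w_i^2$
and $c_i=w_i/R(w_i)$. For these values
\[
\frac{(c_j-c_i)^2}{y_j-y_i}=\frac{K(w_i,w_j)}{R(w_i)R(w_j)}.
\]
Squaring the formula of the proposition and using~\eqref{eq:Okada} gives
\[
\exp(2F^{\DR})\prod_{i<j}\frac{w_j-w_i}{w_j+w_i}
=\prod_i\frac{\Phi_0(w_i)^2}{R(w_i)}\cdot\Pf\bigl(K(w_i,w_j)\bigr).
\]
The series $\Phi_0^2/R$ is even with constant term~$1$. Define the $h_j$ by
$\log(\Phi_0^2/R)=2\sum h_jw^{-2j}$. Then the product on the right is
$\exp(2\sum h_jp_{2j})$, which proves~\eqref{eq:pf}.
\end{proof}

\subsection{The infinite wedge}

Give $p_b$ the weight~$b$. For $b>0$ let $\alpha_b=b\,\partial/\partial p_b$ and
$\alpha_{-b}=p_b$ act on $\bQ[[p_1,p_2,\dots]]$. Normal ordering
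$\normord{\cdots}$ moves derivatives to the right. With $\varsigma(u)=2\sinh(u/2)$
define, for $j\in\bZ$,
\begin{equation}\label{eq:E}
\cE_j(u)=\frac1{\varsigma(u)}\sum_{m\geq0}\frac1{m!}
\sum_{\substack{b_1+\dots+b_m=j\\ b_i\in\bZ\setminus\{0\}}}\;
\prod_{i=1}^m\frac{\varsigma(b_iu)}{b_i}\;\normord{\alpha_{b_1}\cdots\alpha_{b_m}}.
\end{equation}
This operator lowers the weight by~$j$. For $j\neq0$ it is regular at $u=0$, with
value~$\alpha_j$. From $[\alpha_2,\alpha_{-2}]=2$ we get
\begin{equation}\label{eq:comm}
[\alpha_2,\cE_j(u)]=2\sinh(u)\,\cE_{j+2}(u).
\end{equation}

The boson--fermion correspondence identifies the Schur function $s_\nu$, written
in the power sums~$p_b$, with the wedge
$w^{-\nu_1}\wedge w^{1-\nu_2}\wedge w^{2-\nu_3}\wedge\cdots$. By multilinearity, any
sequence of Laurent series $f_j\in w^j(1+w^{-1}\bQ[[w^{-1}]])$, $j\geq0$, defines a
power series $f_0\wedge f_1\wedge\cdots$ in the~$p_b$ with constant term~$1$. We use
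three standard facts, see~\cite[Lectures~5--7]{KR}, \cite[Section~2]{OP},
\cite[Section~4]{Kon} and~\cite{KS}.
\begin{itemize}
\item[(W1)] The substitution $p_a=w_1^{-a}+\dots+w_M^{-a}$ turns
$f_0\wedge f_1\wedge\cdots$ into
$\det(f_{j-1}(w_i))_{1\leq i,j\leq M}/\prod_{i<j}(w_j-w_i)$.
\item[(W2)] The operator $\cE_j(u)$ acts on wedges, by the Leibniz rule, through
\[
f(w)\longmapsto e^{-u(j+1)/2}\,w^jf(e^{-u}w).
\]
For $j=0$ this action is regularized by an additive scalar.
\item[(W3)] Suppose that an operator on $\bQ((w^{-1}))$ raises degrees by a bounded
amount and preserves the span of the~$f_j$. Then $f_0\wedge f_1\wedge\cdots$ is an
eigenvector of its regularized action on wedges.
\end{itemize}

\subsection{Solving the recursion}

For $a\geq1$ put $\theta_a(u)=\exp\bigl(\frac a2(u\coth u-1)\bigr)$ and
\begin{equation}\label{eq:A}
\cA_a=\sum_{N\geq0}(-a)^N\Res_{u=0}
\frac{\theta_a(u)}{\sinh^{N+1}u}\,\cE_{a-2N}(u)\,du .
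\end{equation}
The term $N=0$ is~$\alpha_a$, and the sum converges in the weight filtration.

\begin{lemma}\label{le:constraints}
The series $\tau=\exp(F^{\DR})$ is the only series with constant term~$1$ that
satisfies $\cA_a\tau=0$ for all $a\geq1$.
\end{lemma}

\begin{proof}
If all entries of~$A$ are positive, then so are those of $A_v$ for the top
vertices in Proposition~\ref{prop:rec}. For positive $\kappa_1,\dots,\kappa_s$, the
Leibniz rule expands $\tau^{-1}\alpha_{\kappa_1}\cdots\alpha_{\kappa_s}\tau$ as a sum
over set partitions of $\{1,\dots,s\}$. This is the sum over all ways of attaching
$s$ labeled edges with these enhancements to top vertices, weighted by
$\prod\kappa_i\prod\sv(A_v)$ and by the variables of the legs on the top level.
Each leg of the bottom vertex other than the first contributes its variable as
well. Hence Proposition~\ref{prop:rec} with $a_1=a$, summed over $a_2,\dots,a_n>0$
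and multiplied by~$a\tau$, reads
\begin{equation}\label{eq:recop}
\alpha_a\tau=-\sum_{m\geq0}\frac1{m!}\sum_{b_1,\dots,b_m}(-a)^N\,
\Psi(a,-b_1,\dots,-b_m)\;\normord{\alpha_{b_1}\cdots\alpha_{b_m}}\;\tau .
\end{equation}
Here the $b_i$ are non-zero integers such that $(a,-b_1,\dots,-b_m)$ is a log type,
and $N\geq1$ is given by $2N=a-\sum b_i$.

The genus of this log type satisfies $2g=N+1-m$. Since $\cS(2u)=\sinh(u)/u$,
Theorem~\ref{thm:CSS} can be rewritten as
\[
\Psi(a,-b_1,\dots,-b_m)=\Res_{u=0}\frac{\theta_a(u)}{\sinh^{N+1}u}\cdot
\frac1{\varsigma(u)}\prod_{i=1}^m\frac{\varsigma(b_iu)}{b_i}\,du .
\]
This residue is the coefficient of $u^{N+1-m}$ in an even power series, so it
vanishes when $N+1-m$ is odd or negative. We may therefore sum in~\eqref{eq:recop}
over all $N\geq1$ and all non-zero $b_i$ with sum $a-2N$. By~\eqref{eq:E} the
equation becomes $\cA_a\tau=0$.

For uniqueness, consider the difference of two solutions. If it is non-zero, its
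part of lowest weight is killed by all $\alpha_a$ with $a\geq1$, and is thus a
non-zero constant. This contradicts the equality of the constant terms.
\end{proof}

\begin{lemma}\label{le:shift}
Up to an additive scalar, $\cA_a$ acts on wedges through the operator
\[
f(w)\longmapsto\frac{\rho(\tilde w)}{\rho(w)}\,f(\tilde w),
\qquad\tilde w=w\sqrt{1+2a/w^2}.
\]
This operator maps $\Phi_j$ to $\Phi_{j+a}$.
\end{lemma}

\begin{proof}
It suffices to treat a monomial~$f$. Insert~(W2) into~\eqref{eq:A} and write the
residues as integrals over a fixed small circle. For large~$w$ the sum over~$N$ is
a convergent geometric series, and it equals
\[
\frac1{2\pi\mathrm i}\oint
\frac{\theta_a(u)\,e^{-u(a+1)/2}\,w^af(e^{-u}w)}{\sinh u+a\,e^uw^{-2}}\,du .
\]
The denominator is $\frac12e^u(1+2a/w^2-e^{-2u})$. It has one zero inside the
circle, given by $e^{-u}=\tilde w/w$. At this zero its derivative is~$e^{-u}$, and
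$a\coth u=-(w^2+a)$. So the integral is
\[
e^{-a/2}\,w^a\Bigl(\frac{\tilde w}w\Bigr)^{(w^2+2a-1)/2}f(\tilde w)
=\frac{\rho(\tilde w)}{\rho(w)}\,f(\tilde w).
\]
The last claim follows from the definition of~$\Phi_j$, since
$\tilde w^2=w^2+2a$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:det}]
Let $\tau'=\Phi_0\wedge\Phi_1\wedge\cdots$. By Lemma~\ref{le:shift} and~(W3) it is an
eigenvector of every~$\cA_a$. It is also an eigenvector of $\alpha_2=\cE_2(0)$,
because multiplication by~$w^2$ preserves the span of the~$\Phi_j$
by~\eqref{eq:Phi}. Hence $[\alpha_2,\cA_a]\,\tau'=0$.

On the other hand, apply~\eqref{eq:comm} to~\eqref{eq:A}. The term $N=0$ becomes
the residue of a regular series, and in the other terms $N$ is lowered by one.
This gives $[\alpha_2,\cA_a]=-2a\,\cA_a$. Thus $\cA_a\tau'=0$ for all $a\geq1$, and
$\tau'=\exp(F^{\DR})$ by Lemma~\ref{le:constraints}. Now apply~(W1).
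\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The ribbon graph completed volumes as a Pfaffian}\label{sec:ribbon}

It remains to prove~\eqref{eq:pf} for $F^{\rib}$. Let
$\Omega=\bQ[q_1,q_3,q_5,\dots]$ and $\xi(x)=2\sum_{k\text{ odd}}q_kx^k/k$. For
even~$M$ define $Q_\nu\in\Omega$ by
\begin{equation}\label{eq:Q}
Q(x_1,\dots,x_M):=\prod_{i<j}\frac{x_i-x_j}{x_i+x_j}\prod_ie^{\xi(x_i)}
=\sum_{\nu\in\bZ^M}Q_\nu\,x^\nu,
\end{equation}
where the fractions are expanded in powers of $x_j/x_i$ for $i<j$. Call~$\nu$
\emph{strict} if $\nu_1>\dots>\nu_M\geq0$. The $Q_\nu$ for strict~$\nu$ of even
length, including $Q_\emptyset=1$, are Schur's $Q$-functions. They form a basis
of~$\Omega$, see~\cite[Section~III.8]{Mac}.

\medskip
\paragraph{\textbf{The average that produces ribbon graphs}}
For $f\in\Omega$ and a matrix~$H$, let $f(H)$ be the value of~$f$ at $q_k=\tr H^k$.
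Given a positive diagonal matrix $\Lambda=\operatorname{diag}(\lambda_i)$, let
$\langle\,\cdot\,\rangle$ be the average over Hermitian matrices~$H$ for the
probability density proportional to $\exp(-\tr\Lambda H^2)$. Its propagator is
$\langle H_{ij}H_{kl}\rangle=\delta_{il}\delta_{jk}/(\lambda_i+\lambda_j)$. The
following was proved in~\cite[Section~2]{DIZ} and restated with $Q$-functions
in~\cite{Joz}. We write $(\frac12)_m=\Gamma(m+\frac12)/\sqrt\pi=(2m-1)!!/2^m$.

\begin{theorem}[Di Francesco--Itzykson--Zuber]\label{thm:DIZ}
Define a linear map $\Av\colon\Omega\to\Omega$ by setting, for strict~$\nu$,
\[
\Av(Q_\nu)=0\ \text{ if some $\nu_i$ is odd},\qquad
\Av(Q_{2\nu})=\prod_i(\tfrac12)_{\nu_i}\cdot Q_\nu .
\]
Then $\langle f(H)\rangle=\Av(f)(\Lambda^{-1})$ for all $f\in\Omega$ and all matrix
sizes.
\end{theorem}

\medskip
\paragraph{\textbf{The average that glues cylinders}}
Let $\bE\colon\Omega\to\bQ$ be the formal centered Gaussian average with covariance
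\begin{equation}\label{eq:cov}
\bE(q_kq_l)=\frac{(k+l-1)!}{(k-1)!\,(l-1)!}\cdot
\frac{\zeta(k+l)}{(\pi\mathrm i)^{k+l}} .
\end{equation}
That is, $\bE$ is linear and its value on a monomial is Wick's sum over pairings.
Put $\varphi=\bE\circ\Av$. We apply these maps to series coefficient by
coefficient. We will prove three statements about~$\varphi$.

\begin{prop}\label{prop:wick}
We have $\exp(2F^{\rib})=\varphi\bigl(\exp(2\sum_{a\ \mathrm{odd}}p_aq_a/a)\bigr)$.
\end{prop}

\begin{prop}\label{prop:pfaffian}
For even~$M$ we have
$\varphi(Q(x_1,\dots,x_M))=\Pf\bigl(\varphi(Q(x_i,x_j))\bigr)$.
\end{prop}

\begin{prop}\label{prop:kernel}
We have $\varphi(Q(w_1^{-1},w_2^{-1}))=K(w_1,w_2)$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:pf} for $F^{\rib}$]
The substitution $p_a=\sum w_i^{-a}$ turns the argument of~$\varphi$ in
Proposition~\ref{prop:wick} into $\prod_ie^{\xi(1/w_i)}$. So the left hand side
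of~\eqref{eq:pf} is $\varphi(Q(w_1^{-1},\dots,w_M^{-1}))$. By
Propositions~\ref{prop:pfaffian} and~\ref{prop:kernel} this is the right hand
side.
\end{proof}

\subsection{The two Wick expansions}

\begin{proof}[Proof of Proposition~\ref{prop:wick}]
By Wick's theorem, $\log\langle\exp(2\sum p_a\tr H^a/a)\rangle$ is a sum over
connected ribbon graphs with odd valencies whose faces are colored by matrix
indices. A vertex of valency~$a$ has weight~$2p_a$, and the edges have the weights
in~\eqref{eq:Kont}. The Laplace transform of $b^k$ is $k!\,\lambda^{-k-1}$, and
summing over the color of a face turns this into $k!\tr\Lambda^{-k-1}$. Since the
matrix size is arbitrary, \eqref{eq:Kont} and Theorem~\ref{thm:DIZ} give
$\Av(\exp(2\sum p_aq_a/a))=e^U$ with
\[
U=\sum_{n,c\geq1}\frac{2^n}{n!\,c!}\sum_{a_1,\dots,a_n\ \mathrm{odd}}
p_{a_1}\cdots p_{a_n}\,\widehat P^A_c .
\]
Here $\widehat P^A_c\in\Omega$ is the image of $P^A_c$ under the linear map
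$\prod_{i=1}^cb_i^{k_i}\mapsto\prod_{i=1}^ck_i!\,q_{k_i+1}$.

By Wick's theorem again, $\log\bE(e^U)$ is a sum over connected graphs whose
vertices are the terms of~$U$. These are the cylinder graphs~$\Delta$, each counted
with weight $1/|\Aut(\Delta)|$. An edge that joins the monomials $b^k$ and $b^l$
contributes
\[
k!\,l!\;\bE(q_{k+1}q_{l+1})=(\pi\mathrm i)^{-(k+l+2)}\,\cZ(b\cdot b^k\cdot b^l).
\]
The exponents $k+l+2$ add up to
$\sum_v(\deg P^{A_v}_{c_v}+c_v)=\frac12\sum a_i=N$. Comparing
with~\eqref{eq:Sigma}, we find
\[
\log\bE(e^U)=\sum_{n\geq1}\frac1{n!}\sum_A2^n(\pi\mathrm i)^{-N}\,\Sigma(A)\,
p_{a_1}\cdots p_{a_n}.
\]
Only log types~$A$ occur here, by Euler's formula for the surface glued from the
ribbon graphs. By~\eqref{eq:volrib} the sum is $2F^{\rib}$.
\end{proof}

\subsection{The Pfaffian property}

Call a linear form $\chi\colon\Omega\to\bQ$ with $\chi(1)=1$ \emph{Pfaffian} if
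$\chi(Q(x_1,\dots,x_M))=\Pf(\chi(Q(x_i,x_j)))$ for all even~$M$. In terms of
coefficients this means
\begin{equation}\label{eq:pfcoef}
\chi(Q_\nu)=\Pf\bigl(\chi(Q_{\nu_i,\nu_j})\bigr)\qquad\text{for all }\nu\in\bZ^M .
\end{equation}

\begin{lemma}\label{le:strict}
If~\eqref{eq:pfcoef} holds for all strict~$\nu$ of even length, then $\chi$ is
Pfaffian.
\end{lemma}

\begin{proof}
The elements $X_\nu=Q_\nu$ satisfy the straightening rules
\[
X_\nu=0\ \text{ if }\nu_M<0,\qquad
X_{(\nu',r,s,\nu'')}+X_{(\nu',s,r,\nu'')}=2(-1)^r\delta_{r+s,0}\,X_{(\nu',\nu'')}.
\]
The first holds because~\eqref{eq:Q} contains no negative power of~$x_M$. For the
second, let $x,y$ be two adjacent variables. The two expansions of
$\frac{x-y}{x+y}$ differ by $2\sum_{r\in\bZ}(-y/x)^r$, and the other factors
of~\eqref{eq:Q} that involve $x$ or~$y$ cancel when $y=-x$.

So the left hand side of~\eqref{eq:pfcoef} satisfies these rules. The right hand
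side does too. Indeed, if $\nu_M<0$, the last column vanishes. Exchanging two
adjacent entries $r,s$ reverses the sign of the sum of those terms of the Pfaffian
in which they are not paired with each other. The remaining terms of the two
Pfaffians add up to $\chi(Q_{r,s}+Q_{s,r})=2(-1)^r\delta_{r+s,0}$ times the
Pfaffian for $(\nu',\nu'')$.

Finally, sorting the entries with these rules expresses every $X_\nu$ in terms of
those with strict indices of even length.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pfaffian}]
Let $\mathsf s(u)=\sinh(u)/u$. Euler's product gives
$\log\mathsf s(u)=-\sum_{j\geq1}\frac{\zeta(2j)}j(\frac u{\pi\mathrm i})^{2j}$.
So by~\eqref{eq:cov} and the binomial theorem,
\[
\bE\bigl(\xi(u)\xi(v)\bigr)
=\sum_{j\geq1}\frac{\zeta(2j)}{j\,(\pi\mathrm i)^{2j}}
\bigl((u+v)^{2j}-(u-v)^{2j}\bigr)
=\log\frac{\mathsf s(u-v)}{\mathsf s(u+v)} .
\]
Since $\bE(e^L)=e^{\bE(L^2)/2}$ for $L$ linear in the~$q_k$, we obtain
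\begin{equation}\label{eq:EQ}
\bE\bigl(Q(u_1,\dots,u_M)\bigr)
=\prod_i\mathsf s(2u_i)^{-1/2}\prod_{i<j}\frac{\sinh(u_i-u_j)}{\sinh(u_i+u_j)} .
\end{equation}
Schur's identity~\eqref{eq:Schur} with $c_i=\tanh u_i$ now shows that $\bE$ is
Pfaffian.

We check~\eqref{eq:pfcoef} for $\varphi=\bE\circ\Av$ and strict indices. If some
entry is odd, then the left hand side vanishes, and so does a row of the matrix on
the right. For the index~$2\nu$, both sides are $\prod(\frac12)_{\nu_i}$ times the
corresponding sides for $\bE$ and~$\nu$. Hence $\varphi$ is Pfaffian by
Lemma~\ref{le:strict}.
\end{proof}

\subsection{The entries of the Pfaffian}

\begin{proof}[Proof of Proposition~\ref{prop:kernel}]
Let $\mathsf L$ be the termwise Laplace transform
\[
\mathsf L(u^{s-1})=\frac{\Gamma(s)}{\sqrt\pi}\,w^{-2s}
\qquad\bigl(s\in\tfrac12+\bZ\bigr).
\]
It satisfies $\mathsf L\circ\partial_u=w^2\,\mathsf L$. On series in $u_1,u_2$ we
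apply it in each variable. Put
\[
f(u)=(\sinh u\cosh u)^{-1/2}=u^{-1/2}\,\mathsf s(2u)^{-1/2}.
\]
For $k<2$ the substitution $t=e^{-4u}$ gives the Beta integral
\[
\int_0^\infty e^{-w^2u}f(u)^k\,du
=2^{k-2}\,\Gamma\bigl(1-\tfrac k2\bigr)\,
\frac{\Gamma\bigl(\frac{w^2+k}4\bigr)}{\Gamma\bigl(\frac{w^2+4-k}4\bigr)} .
\]
By Watson's lemma, the expansion of the left hand side at $w=\infty$ is obtained by
termwise integration. After division by $\Gamma(1-\frac k2)w^{k-2}$, the
coefficients of the expansions of both sides are polynomials in~$k$. The identity
of expansions therefore holds for $k=3$ as well. For $k=1$ and $k=3$ it says
\begin{equation}\label{eq:Lf}
\mathsf L(f)=\frac{R(w)}w,\qquad\mathsf L(f^3)=-\frac{2w}{R(w)} .
\end{equation}

Since $e^{\xi(x)}e^{\xi(-x)}=1$, the difference
$Q(x_1,x_2)-\frac{x_1-x_2}{x_1+x_2}$ is an antisymmetric power series. It is thus
equal to $\sum_{r>s\geq0}Q_{r,s}(x_1^rx_2^s-x_1^sx_2^r)$. We have
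$w\,\mathsf L(u^{m-1/2})=(\frac12)_mw^{-2m}$. So the definition of~$\Av$ and the case
$M=2$ of~\eqref{eq:EQ} give
\begin{equation}\label{eq:phiQ}
\varphi\bigl(Q(w_1^{-1},w_2^{-1})\bigr)
=\frac{w_2-w_1}{w_2+w_1}+w_1w_2\,\mathsf L(\Theta),
\end{equation}
where, with $f_i=f(u_i)$,
\[
\Theta=\frac{\sinh(u_1-u_2)}{\sinh(u_1+u_2)}\,f_1f_2
-\frac{u_1-u_2}{u_1+u_2}\,(u_1u_2)^{-1/2}
\;\in\;(u_1u_2)^{-1/2}\,\bQ[[u_1,u_2]].
\]

Using $f'=-\coth(2u)f$ and
$\sinh2u_1\sinh2u_2=\sinh^2(u_1+u_2)-\sinh^2(u_1-u_2)$, we compute
\begin{align*}
(\partial_{u_1}-\partial_{u_2})
\Bigl(\frac{\sinh(u_1-u_2)}{\sinh(u_1+u_2)}f_1f_2\Bigr)
&=\frac{2\cosh(u_1-u_2)}{\sinh(u_1+u_2)}
\Bigl(1+\frac{\sinh^2(u_1-u_2)}{\sinh2u_1\sinh2u_2}\Bigr)f_1f_2\\
&=\frac{\sinh2u_1+\sinh2u_2}{\sinh2u_1\sinh2u_2}\,f_1f_2
\;=\;\tfrac12\bigl(f_1^3f_2+f_1f_2^3\bigr).
\end{align*}
The part of lowest degree of this identity is the corresponding identity for the
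second term of~$\Theta$, with $u^{-1/2}$ in place of~$f$. Apply $\mathsf L$ and
use~\eqref{eq:Lf}, together with $\mathsf L(u^{-1/2})=1/w$ and
$\mathsf L(u^{-3/2})=-2w$. Writing $R_i=R(w_i)$, we get
\[
(w_2^2-w_1^2)\,\mathsf L(\Theta)
=\frac{w_1}{w_2}\Bigl(\frac{R_2}{R_1}-1\Bigr)
+\frac{w_2}{w_1}\Bigl(\frac{R_1}{R_2}-1\Bigr).
\]
Inserting this into~\eqref{eq:phiQ} yields
\[
\varphi\bigl(Q(w_1^{-1},w_2^{-1})\bigr)
=\frac{w_1^2R_2/R_1+w_2^2R_1/R_2-2w_1w_2}{w_2^2-w_1^2}=K(w_1,w_2).\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:pf}, and hence of
Theorem~\ref{thm:main}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples and outlook}\label{sec:examples}

The following examples compare our normalizations with those of~\cite{DGY}
and~\cite{MPa}. They are not needed for the proof.

\medskip
\paragraph{\textbf{The stratum $\mu=(3,-1,-1,-1)$}}
Here $N=4$, and the polynomials that enter~\eqref{eq:Sigma} are
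\[
P^{(5,1,1,1)}_2=\tfrac38(b_1^2+b_2^2),\qquad P^{(5,1)}_1=\tfrac1{16}b_1^2,\qquad
P^{(5,1)}_3=\tfrac32,\qquad P^{(1,1)}_1=\tfrac12 .
\]
The cylinder graphs are a loop, a single edge, and an edge with a loop at one end.
The last two have three labelings each. This gives
$\Sigma(A)=\frac94\zeta(4)+\frac9{16}\zeta(4)+\frac98\zeta(2)^2=\frac{\pi^4}{16}$.
So $\cvol(\mu)=\frac12$ and $\cVol(\mu)=\frac23\pi^4$, as
in~\cite[Section~1.2]{DGY}.

\medskip
\paragraph{\textbf{Strata with two singularities}}
Take $M=4$ in~\eqref{eq:pf} and divide by $K(w_1,w_2)K(w_3,w_4)$. Comparing the
terms that are bilinear in $w_1+w_2$ and $w_3+w_4$, with $x=w_1$ and $y=w_3$, gives
\[
\sum_{a,b\ \mathrm{odd}}\frac{ab\;\cvol(a-2,b-2)}{x^{a+1}y^{b+1}}
=\frac{x^2\bigl(R(y)/R(x)-1\bigr)+y^2\bigl(R(x)/R(y)-1\bigr)}{(x^2-y^2)^2}.
\]
The terms of~$R$ displayed in~\eqref{eq:R} give all values up to genus three.
\[
\renewcommand{\arraystretch}{1.3}
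\begin{array}{|c|c|c|c|c|c|c|}
\hline
\mu&(1,-1)&(5,-1)&(3,1)&(9,-1)&(7,1)&(5,3)\\ \hline
\cvol(\mu)&-1/12&3/32&23/480&-61/128&-79/384&-73/448\\ \hline
\end{array}
\]
The last entry agrees with the sum over level graphs in the introduction
of~\cite{MPa}.

\medskip
\paragraph{\textbf{Completed and true volumes}}
Since our argument never passes through the Masur--Veech volume, it does not
reprove the expansion of the completed volume into true volumes, indexed by
sunflower graphs and special star graphs. That expansion is derived twice
in~\cite{MPa}, once on each side. With Theorem~\ref{thm:main} proved independently,
one derivation suffices. In particular, the DR-version in~\cite[Section~5]{MPa}
now implies the ribbon graph version for all~$n$, including $n=2$, with no count
of degenerate ribbon graphs.

\end{document}
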